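\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sg}{\mathbb S}
\newcommand{\G}{\Gamma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\tG}{\widetilde{H}\Gamma}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\odd}{\ \mathrm{odd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Integral $K$-theory, generalized symmetric products, and torsion in the twisted Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $\G$ act on a space $X$. W.~Wang proved that the $K$-groups of $\G\wr S_n$-equivariant Clifford supermodules on $X^n$, summed over $n$ and tensored with $\C$, form the Fock space of a twisted Heisenberg algebra. We study these groups over $\Z$, for any compact Lie group $\G$. They depend only on the graded group $K=K^*_\G(X)$. For finitely generated $K$ we compute all their odd torsion, and we compute the groups completely if $K$ has no $2$-torsion. In that case their $2$-torsion is elementary abelian and is governed by conjugation of partitions. We determine exactly the primes at which the Fock space formula remains true. We also give counterexamples to a conjecture of Wang on twisting by a line bundle.
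\end{abstract}

\tableofcontents

\section{Introduction}

Segal \cite{Seg} and Wang \cite{W1} discovered that the equivariant $K$-groups of the powers of a space are best understood all at once. If a finite group $\G$ acts on $X$ and $\G_n=\G^n\rtimes S_n$, then $\bigoplus_nK_{\G_n}(X^n)\otimes\C$ is a Hopf algebra and a Fock space. In \cite{W2} Wang found a spin counterpart, built from the Grothendieck groups of $\G_n$-equivariant Clifford supermodules on $X^n$. Put
\[
\cF=\bigoplus_{n\ge0}\cF_n,\qquad \cF_n=K^-_{\tG_n}(X^n),\qquad K=K^*_\G(X).
\]
His main result \cite[Theorems 5.1--5.3]{W2} says that $\cF\otimes\C$ is a Hopf algebra, that a twisted Heisenberg superalgebra acts irreducibly on it, and that
\begin{equation}\label{wang}
\cF\otimes\C\cong\mathcal S\Big(\bigoplus_{r\odd}t^rK\Big)\otimes\C .
\end{equation}
Here $t$ records the weight $n$, and $\mathcal S$ is the symmetric algebra on the even part tensored with the exterior algebra on the odd part.

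The proof uses a decomposition over conjugacy classes (cf.\ \cite{AR}), which discards torsion. The recent analogue for Hochschild homology of symmetric powers \cite{ABL} is also a statement about vector spaces. Integral information is available in special cases. For a point, see Hoffman--Humphreys \cite{HH}, Sergeev \cite{Ser} and J\'ozefiak \cite{Jo}. Karoubi \cite{Kar} showed that $K^*_{S_n}(\R^n)$ is free, and Izumi \cite{Iz} treated the flip on the square of a $C^*$-algebra. Chakraborty, Echterhoff, Kranz and Nishikawa \cite{CEKN} extended Izumi's functoriality to all tensor powers. They describe the computation of the resulting crossed products, for building blocks such as the Cuntz algebras, as a challenging task.

In this paper we compute $\cF$ itself. We allow $\G$ to be any compact Lie group, so that orbifolds which are not global quotients by finite groups are included. Suppose that $K$ is finitely generated, and let $a,b$ be the ranks of $K^0,K^1$.

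At an odd prime $p$, formula (\ref{wang}) needs three corrections (Theorem \ref{main}). The copy of $K$ in weight $r$ is replaced by its subgroup $rK$. The $l$-th symmetric power of $\Z/p^h$ is replaced by $\Z/p^{h+v_p(l)}$, in either parity. Finally, tensor products acquire their Tor terms. This determines the $p$-torsion of every $\cF_n$, with no hypothesis on the torsion of $K$.

At the prime $2$, torsion appears even when $K$ is free. If $K$ has no $2$-torsion, then the $2$-torsion of $\cF$ is an $\mathbb F_2$-vector space with Poincar\'e series
\begin{equation}\label{two}
\frac12\prod_{r\ge1}(1+\epsilon t^r)^a\,
\Big(\prod_{r\ge1}(1-t^r)^{-b}-\prod_{r\odd}(1+t^r)^b\Big),
\end{equation}
where $\epsilon$ records parity and $\epsilon^2=1$. So in this case all the groups $\cF_n$ are completely known.

We deduce that (\ref{wang}) holds additively over $\Z_{(p)}$ if and only if $K$ has no $p$-torsion and, when $p=2$, also $b=0$ (Corollary \ref{range}). The Hopf algebra and the Heisenberg action are defined as soon as $2$ and the order of the torsion of $K$ are inverted, and the action stays irreducible modulo every remaining prime (Theorem \ref{heis}).

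One case is left open. When $K$ has $2$-torsion, we prove that the $2$-torsion of $\cF_n$ is determined by $K$, and we identify it for $n\le2$, but we have no closed formula for general $n$.

The odd-primary answer has a close precedent. McClure \cite{Mc} computed the mod $p$ $K$-theory of extended powers, with its Bockstein spectral sequence, using operations that raise or lower the order of torsion by a factor of $p$. Our formula shows the same pattern, and could probably also be derived from his work by completion and duality. We give a direct proof, based on Browder's method \cite{Br} of studying Bockstein spectral sequences as Hopf algebras.

The paper is arranged as follows. In Sect.~\ref{s2} we express $\cF$ through a functor on Kasparov's category. In Sect.~\ref{s3} we decompose this functor for a point and for a line. Sect.~\ref{s4}, the longest step, treats a cyclic group of odd order. In Sect.~\ref{s5} we assemble the main theorems. The Appendix concerns Wang's conjecture.

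\section{Spin superbundles and tensor powers}\label{s2}

Throughout, $\G$ is a compact Lie group and $X$ is a second countable locally compact Hausdorff $\G$-space. All $C^*$-algebras are separable and tensor products are minimal. We write $\Sigma$ for suspension and $\simeq$ for equivalence in the relevant Kasparov category.

\subsection{The groups $\cF_n$}

Let $Cl_n$ be the complex Clifford algebra, with $\G_n$ permuting its generators through $S_n$. A \emph{spin superbundle} on $X^n$ is a $\Z/2$-graded $\G_n$-vector bundle with a compatible graded action of $Cl_n$. For compact $X$, the group $\cF_n^0$ is the Grothendieck group of spin superbundles, in which odd isomorphisms are allowed \cite[\S\S3.2, 5.1]{W2}. Thus a bundle $E$ is identified with its parity reverse $\Pi E$. Noncompact spaces and $\cF^1_n$ are handled by one-point compactification and suspension. The product on $\cF$ is induction of the graded outer tensor product.

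Let $C_2$ be a group of order two, $\R^-$ its real sign representation, and $\chi\in R(C_2)$ its complex sign character. Put $\Sg=C_0(\R^-)$. For a $C^*$-algebra $A$ and a $C_2$-algebra $B$ define
\[
F_n(A)=(A\otimes\Sg)^{\otimes n}\rtimes S_n,\qquad
\kappa_*(B)=K_*^{C_2}(B)/(1+\chi)K_*^{C_2}(B).
\]
We regard $F(A)=(F_n(A))_{n\ge0}$ as a weight-graded $C_2$-algebra.

We use Kasparov's form of Bott periodicity \cite[\S5]{Kas}. For an orthogonal representation $U$ of a finite group $G$, there is an equivalence $C_0(U)\simeq Cl(U)$ in graded $KK^G$, multiplicative in $U$. If $U$ is even-dimensional and $\mathrm{Spin}^c$, then $C_0(U)\simeq\C$. In particular $C_0(U)^{\otimes2}\simeq\C$ for every $U$.

\begin{lemma}\label{ident}
For $A=C_0(X)\rtimes\G$ we have $\cF_n\cong\kappa_*(F_n(A))$. The product on $\cF$ corresponds to the inclusions $F_i(A)\otimes F_j(A)\subset F_{i+j}(A)$.
\end{lemma}

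\begin{proof}
By Bott periodicity, $F_n(A)$ is equivalent to the superalgebra
\begin{equation}\label{serg}
B=(A^{\otimes n}\otimes Cl_n)\rtimes S_n=(C_0(X^n)\otimes Cl_n)\rtimes\G_n,
\end{equation}
on which $C_2$ acts by the grading. The grading of $B\rtimes C_2$ is inner, so $K_0^{C_2}(B)$ is the ordinary $K_0$-group of $B\rtimes C_2$. For compact $X$ this is the Grothendieck group of spin superbundles and \emph{even} isomorphisms. A bundle $E$ corresponds to the Kasparov module $(E,0)$, with $C_2$ acting by the grading of $E$.

Reversing the grading while keeping the action negates a Kasparov class. Hence $[\Pi E]=-\chi[E]$. The external product of such modules is their graded tensor product. This proves the lemma for compact $X$ in degree zero, and the rest follows by compactification and suspension.
\end{proof}

\begin{lemma}\label{square}
The group $\kappa_*(F_2(A))$ is the group of coinvariants of the flip on $K_*(A\otimes A)$.
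\end{lemma}

\begin{proof}
Let $e_1,e_2$ generate $Cl_2$, with $e_i^2=1$, and let $s$ generate $S_2$. The element $\tau=\sqrt{-1}\,s(e_1-e_2)/\sqrt2$ is an odd involution. It anticommutes with $e_1,e_2$ and implements the flip on $A\otimes A$. So for $n=2$ the superalgebra (\ref{serg}) is the graded tensor product of $Cl_2$ and $(A\otimes A)\rtimes\langle\tau\rangle$. Taking even parts identifies supermodules over the second factor with modules over $A\otimes A$, and turns $\Pi$ into the flip. Apply the same to $\Sigma(A\otimes A)$ for the odd degree.
\end{proof}

\subsection{The functor $F$}

We use the following result of \cite[Lemma 2.4]{CEKN}, which extends \cite[Theorem 2.1]{Iz}: \emph{the assignments $A\mapsto A^{\otimes n}$ and $\phi\mapsto\phi^{\otimes n}$ extend to a functor $KK\to KK^{S_n}$.} Tensoring with $\Sg^{\otimes n}$ and descending, we get functors $F_n:KK\to KK^{C_2}$.

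Every morphism of $KK$ is a composite of $*$-homomorphisms and inverses of $*$-homomorphisms that are $KK$-equivalences \cite{Cu}. Hence a transformation between such functors is natural on $KK$ once it is natural for $*$-homomorphisms.

\begin{proposition}\label{functor}
\begin{enumerate}
\item[(1)] There is a natural equivalence $F(A\oplus A')\simeq F(A)\otimes F(A')$. It makes $F(A)$ a commutative and cocommutative graded Hopf algebra object, with induction as product and restriction as coproduct.
\item[(2)] If $\ell\cdot\mathrm{id}_A=0$ in $KK$, then for $n>0$ the identity of $F_n(A)$ is killed by a power of $\ell$.
\item[(3)] If $A'$ is dual to $A$ in $KK$, then naturally in $D$,
\[
KK^{C_2}(D,F_n(A'))\cong KK^{C_2}(D\otimes F_n(A),\C).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The algebra $(A\oplus A')^{\otimes n}$ is the sum over $i+j=n$ of the algebras induced from $A^{\otimes i}\otimes A'^{\otimes j}$ along $S_i\times S_j\subset S_n$. So $\bigoplus_{i+j=n}F_i(A)\otimes F_j(A')$ is a full corner of $F_n(A\oplus A')$. These inclusions are associative, and they are symmetric up to conjugation by a permutation. Every object of an additive category is an abelian group object. Applying $F$ to its sum $A\oplus A\to M_2(A)$ and its diagonal $A\to A\oplus A$ gives induction and restriction.

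(2) The $n$-th power of $\ell\cdot\mathrm{id}_A$ is multiplication by $\rho=[(\C^\ell)^{\otimes n}]\in R(S_n)$. So $\rho$ kills the identity of $A^{\otimes n}$. The character values of $\rho$ show that $\prod_{c=1}^n(\rho-\ell^c)=0$. Hence $\ell^{n(n+1)/2}$ kills it too.

(3) The power functor respects tensor products, so $A'^{\otimes n}$ is dual to $A^{\otimes n}$ in $KK^{S_n}$. By Bott periodicity $\Sg^{\otimes n}$ is self-dual in $KK^{S_n\times C_2}$. Now apply the two Green--Julg adjunctions for $S_n$.
\end{proof}

We write $[\ell]=F(\ell\cdot\mathrm{id})$. This is the $\ell$-th convolution power of the identity of $F(A)$.

The algebra $A=C_0(X)\rtimes\G$ is of type I and has $K_*(A)=K$. By the universal coefficient theorem \cite{RS}, it is $KK$-equivalent to every algebra in the bootstrap class with this $K$-theory. We therefore obtain the following.

\begin{corollary}\label{invariance}
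Up to isomorphism, the graded ring $\cF$ depends only on the graded group $K$.
\end{corollary}

\section{A decomposition theorem for the point and the line}\label{s3}

In this section we find the equivariant types of $F(\C)$ and $F(\Sigma\C)$. Only the algebras $\C$, $\Sg$, $C(C_2)$ and their suspensions occur. They satisfy
\begin{equation}\label{rules}
\Sg\otimes\Sg\simeq\C,\qquad \Sg\otimes C(C_2)\simeq\Sigma C(C_2),\qquad C(C_2)^{\otimes2}\simeq C(C_2)^{\oplus2}.
\end{equation}
Their equivariant $K$-groups are even, and equal to $\Z[\chi]/(\chi^2-1)$, to $\Z$ with $\chi=-1$, and to $\Z$ with $\chi=1$, respectively. Hence
\begin{equation}\label{values}
\kappa_*(\C)=\kappa_*(\Sg)=\Z,\qquad\kappa_*(C(C_2))=\Z/2,
\end{equation}
all in even degree.

Write $l(\lambda)$ for the length of a partition and $\lambda'$ for its conjugate.

\begin{theorem}\label{decomp}
In $KK^{C_2}$ we have, with $\lambda$ running over partitions of $n$,
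\begin{align*}
F_n(\C)&\simeq\bigoplus_{\lambda\ \mathrm{strict}}\Sg^{\otimes l(\lambda)},\\
F_n(\Sigma\C)&\simeq\bigoplus_{\lambda=\lambda'}(\Sigma\Sg)^{\otimes n}\ \oplus\bigoplus_{\{\lambda,\lambda'\},\ \lambda\ne\lambda'}C(C_2).
\end{align*}
\end{theorem}

\begin{proof}
The superalgebra $Cl_n\rtimes S_n$ is a sum of simple superalgebras indexed by strict partitions. They are Morita equivalent to $\C$ when $l(\lambda)$ is even and to $Cl_1\simeq\Sg$ when it is odd \cite{Ser,Jo}. This gives the first formula.

For the second we may assume $n\ge2$. Let $V=\R^n$ be the permutation representation and $W=\R\oplus\R^-$, so that $F_n(\Sigma\C)=C_0(V\otimes W)\rtimes S_n$. We first simplify $V$ by comparing Stiefel--Whitney classes, as in \cite[1.10--1.11]{Kar}.

Put $N=\det V$, $V'=N\oplus\R^{n-1}$ and $U=V\oplus V'$. Then $U$ is oriented of dimension $2n$. With $s=w_1(\R^-)$ we have
\[
w_1(U\otimes\R^-)=0,\qquad w_2(U\otimes\R^-)=w_2(U)+\tbinom{2n}{2}s^2 .
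\]
So $U\otimes W$ is oriented and has $w_2=ns^2$, which is the reduction of an integral class. It is therefore a $\mathrm{Spin}^c$ representation of $S_n\times C_2$, and $C_0(U\otimes W)\simeq\C$. Since also $C_0(V'\otimes W)^{\otimes2}\simeq\C$, we get $C_0(V\otimes W)\simeq C_0(V'\otimes W)$. Thus
\[
F_n(\Sigma\C)\simeq(\Sigma\Sg)^{\otimes(n-1)}\otimes\big(C_0(N\otimes W)\rtimes S_n\big).
\]

The alternating group $A_n$ acts trivially on $N\otimes W$. So the last crossed product splits into blocks indexed by the $S_n$-orbits of irreducible representations of $A_n$. A partition $\lambda=\lambda'$ gives two representations, exchanged by $S_n$. Its block is Morita equivalent to $C_0(W)=\Sigma\Sg$. A pair $\lambda\ne\lambda'$ gives one representation, which extends to $S_n$. Its block is a matrix algebra over $C_0(N\otimes W)\rtimes\langle g\rangle$, where $g$ is an involution acting by $-1$ on $N\otimes W$. These identifications are $C_2$-equivariant, because $C_2$ acts trivially on $\C[S_n]$.

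The last algebra is equivalent to $Cl_2\rtimes\langle g\rangle$. Here $g$ negates both generators $e_1,e_2$, while $C_2$ negates only $e_2$. The element $\sqrt{-1}\,e_1e_2g$ is an even central involution, and $C_2$ negates it. So the algebra is induced from the graded matrix algebra $Cl_2$, and is equivalent to $C(C_2)$. Finally $\Sigma\Sg\otimes C(C_2)\simeq C(C_2)$ by (\ref{rules}).
\end{proof}

\section{Cyclic groups and Bockstein operations}\label{s4}

In this section $R$ is a subring of $\Q$ containing $\frac12$. From \S\ref{delta} on, $R=\Z_{(p)}$ for an odd prime $p$.

\subsection{Inverting $2$}

Tensor the morphism groups of $KK^{C_2}$ over $R(C_2)$ with $R$, sending $\chi$ to $-1$. This is a central localization, so the result is a tensor triangulated category. In it $C(C_2)\cong0$ and $\Sg\cong\C$, and the graded morphisms from $\C$ to $B$ form the group $\kappa_*(B)\otimes R$. In this section we omit the factor $R$ from the notation.

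Let $\cT$ be the triangulated subcategory generated by $\C$. The graded endomorphism ring of $\C$ is the principal ideal domain $R$, in even degree. As in the proof of the universal coefficient theorem, each object of $\cT$ is therefore a finite sum of copies of $\C$, cones $\C/p^j$ and their suspensions. Thus objects are classified by $\kappa_*$ and have duals $B^\vee$. Tensor products are computed by the operation
\[
M\otimes^LM'=(M\otimes M')\oplus\Sigma\Tor(M,M')
\]
on graded modules, where $\Sigma$ changes parity. Put $\kappa^*(B)=\kappa_*(B^\vee)$.

By Theorem \ref{decomp}, $F_n(\C)$ and $F_n(\Sigma\C)$ lie in $\cT$, and their $\kappa$-groups are free. Let $\pi_n$ be the power sum symmetric functions, and define $q_n$ by
\[
\sum_{n\ge0}q_nt^n=\exp\Big(2\sum_{r\odd}\pi_rt^r/r\Big).
\]
The characteristic map \cite{Ser,Jo} identifies the Hopf algebra $\kappa_*(F(\C))$ with
\[
\Omega_R=R[q_1,q_3,q_5,\dots],\qquad\Delta q_n=\sum_iq_i\otimes q_{n-i}.
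\]
The class $q_n$ is that of the basic spin supermodule. The standard scalar product makes $\Omega_R$ self-dual \cite[III.8]{Mac}. So we also identify $H=\kappa^*(F(\C))$ with $\Omega_R$, and write $H_+$ for its augmentation ideal.

\subsection{The bar spectral sequence}

For $m\geq2$ let
\[
I_m=\{f\in C_0((0,1],M_m):f(1)\in\C\}.
\]
Then $K_0(I_m)=0$ and $K_1(I_m)=\Z/m$. This algebra has the ideal $\Sigma M_m\simeq\Sigma\C$, with quotient $\C$.

The algebra $F_n(I_m)$ is fibred over the simplex $0<t_1\le\dots\le t_n\le1$. An open $s$-dimensional face is given by integers $n_1,\dots,n_s\ge1$ and $n_0\ge0$ with sum $n$. On it, $n_0$ coordinates equal $1$, and the others take $s$ distinct values with multiplicities $n_1,\dots,n_s$. Up to Morita equivalence, the corresponding subquotient is
\[
\Sigma^sF_{n_1}(M_m)\otimes\dots\otimes F_{n_s}(M_m)\otimes F_{n_0}(\C).
\]
In particular $F_n(I_m)\in\cT$.

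Filtering by skeleta gives a spectral sequence converging to $\kappa^*(F(I_m))$, with first page $\bigoplus_sH_+^{\otimes s}\otimes H$. Its first differential is the alternating sum of the maps dual to the attaching maps. Where two values meet, the attaching map is the coproduct. Where the last value reaches $1$, it is the coproduct followed by $[m]$ on the first factor, since $\C\to M_m$ represents $m$. There is no face at $0$. Hence the first page is the bar complex, and the second page is
\begin{equation}\label{bar}
\Tor^H(R,H),\qquad\text{with $H$ acting on itself through }[m].
\end{equation}
The same construction works with finite coefficients. The ideal $F(\Sigma M_m)$ consists of the faces with $n_0=0$, and its second page is $\Tor^H(R,R)$.

Let $\sigma:H_n\to\kappa^1(F_n(\Sigma\C))$ be the map coming from the $1$-skeleton. It is induced by restriction to the diagonal, $F_n(\Sigma\C)\to\Sigma F_n(\C)$. It kills decomposables and commutes with $[2]$. Put $x_n=\sigma(q_n)$ for odd $n$.

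\begin{lemma}\label{exterior}
The Hopf algebra $\kappa^*(F(\Sigma\C))$ is the exterior algebra over $R$ on the odd primitive classes $x_1,x_3,\dots$.
\end{lemma}

\begin{proof}
The module $\Tor^H(R,R)$ is free, with rank series $\prod_{r\odd}(1+t^r)$. This series counts self-conjugate partitions, so by Theorem \ref{decomp} it is also the rank series of the abutment. Hence the spectral sequence degenerates. The class $x_n$ generates the lowest filtration step in weight $n$, which is a direct summand.

We have $[2]x_n=\sigma([2]q_n)=2x_n$. Over $\Q$ our Hopf algebra is freely generated by primitives, and $[2]$ multiplies an $s$-fold product of them by $2^s$. So $x_n$ is primitive.

We obtain a Hopf map from the exterior algebra on the $x_n$. Over $\Q$ and modulo each prime it is injective on primitives, hence injective. The ranks agree, so it is an isomorphism.
\end{proof}

\subsection{The ring $H$ as a $\delta$-ring}\label{delta}

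From now on $R=\Z_{(p)}$ and $m=p^k$ with $k\ge1$. In the rest of this section $r$ denotes an odd integer prime to $p$. Put
\[
\mathcal N=\{n\ge1: n\text{ odd},\ m\nmid n\},\qquad h(n)=k-v_p(n).
\]
Let $J$ be the ideal of $H$ generated by $[m]H_+$.

Let $\psi$ be the endomorphism of the ring $\Lambda_R$ of symmetric functions that raises each variable to the $p$-th power. Following Joyal \cite{Joy}, put $\delta f=(\psi f-f^p)/p$. The $q_n$ with $n$ odd form part of a system of polynomial generators of $\Lambda_R$. So $H=\Lambda_R\cap\Q[\pi_1,\pi_3,\dots]$, and $H$ is stable under $\psi$ and $\delta$. Both commute with $[m]$, which sends $\pi_n$ to $m\pi_n$. Hence $J$ is stable under them as well. Define $\theta_{r,i}=\delta^i\pi_r$, of weight $rp^i$.

\begin{lemma}\label{witt}
\begin{enumerate}
\item[(1)] The $\theta_{r,i}$ are polynomial generators of $H$, and $[m]\theta_{r,i}\in p^{k-i}H$ for $i\le k$.
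\item[(2)] For $i\ge0$ and $0\le c\le k$ there is $g\equiv\theta_{r,i}^{p^c}\pmod p$ with $p^{k+i-c}g\in J$.
\item[(3)] The ideal $(p,J)$ is generated by $p$ and all the $\theta_{r,i}^m$. The mod $p$ version of \emph{(\ref{bar})} has dimension series $\prod_{n\in\mathcal N}(1+t^n)/(1-t^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo decomposables, $\theta_{r,i}\equiv p^{-i}\pi_{rp^i}\equiv\frac r2q_{rp^i}$. So these elements are generators. For $e\ge1$ we have
\[
\delta(p^ey)=p^{e-1}\big((1-p^{e(p-1)})y^p+p\,\delta y\big).
\]
By induction,
\begin{equation}\label{lower}
\delta^c(p^ey)\in p^{e-c}(y^{p^c}+pH)\qquad(0\le c\le e).
\end{equation}
Taking $y=\pi_r$ and $e=k$ proves (1).

If $p^ey\in J$, then $p^{e+1}\delta y=\psi(p^ey)-p^ey^p\in J$. Hence $p^{k+i}\theta_{r,i}\in J$. Applying (\ref{lower}) to this element proves (2).

The map $[m]$ raises $\sum q_nt^n$ to the $m$-th power. So modulo $p$, the element $[m]q_n$ is $q_{n/m}^m$ if $m\mid n$, and zero otherwise. Thus $J$ is generated modulo $p$ by the $m$-th powers of any system of generators of $H_+$. The $q_n^m$ with $n$ odd form a regular sequence. The Koszul resolution therefore identifies the Tor group with $H/(p,J)$ tensored with an exterior algebra on one generator of each weight in $\mathcal N$. This proves (3).
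\end{proof}

\subsection{The Bockstein spectral sequence}

An object $B\in\cT$ has a Bockstein spectral sequence $(E^j(B),\beta^j)_{j\ge1}$, with $E^1(B)=\kappa_*(B;\Z/p)$. We use the following standard facts.
\begin{itemize}
\item A class that lifts to $\Z/p^h$ coefficients survives to $E^h$.
\item An integral class is a cycle on every page. If it is killed by $p^j$, it is a boundary in $E^j$.
\item The rank of $\beta^j$ into parity $i$ is the number of summands $\Z/p^j$ of $\kappa_i(B)$.
\item Each $(E^j,\beta^j)$ is a symmetric monoidal functor to differential super vector spaces over $\Fp$.
\end{itemize}

The last fact goes back to \cite{Br,AT}, and is easily checked in $\cT$. Let $P=\C/p^j$, with unit $\eta$ and boundary $\partial$. A map $P^{\otimes s}\to P$ which vanishes on the unit in each factor is a multiple of $\eta\,\partial^{\otimes s}$, and so has parity $s$. The flip negates $\partial\otimes\partial$, so $P$ has a unique commutative unital product. For the same reason these products are compatible with reduction. The defects of associativity and of the Leibniz rule for $\eta\partial$ have the wrong parity, so they vanish. The K\"unneth map for $E^1$ is an isomorphism when one object is $\C$, hence always. It then passes to all pages.

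We also need a version of a classical splitting of Hopf algebras.

\begin{lemma}\label{split}
Let $E$ be a connected weight-graded Hopf superalgebra of finite type over $\Fp$, commutative and cocommutative. Then $E=B\otimes\bigwedge V$, where $V$ is the space of odd primitives and $B$ is a purely even Hopf subalgebra. The algebra $B$ contains the even primitives and every purely even Hopf subalgebra.
\end{lemma}

\begin{proof}
The Hopf endomorphisms of $E$ form a ring, with convolution as addition. The element $[2]$ is invertible, since it acts by $2$ on indecomposables. Let $\gamma$ be the parity automorphism. The idempotents $(1\pm\gamma)/2$ give $E=B\otimes E_-$, where $\gamma$ is the identity on $B$ and the antipode on $E_-$. This proves the assertions about $B$.

The primitives $V$ and the indecomposables $V'$ of $E_-$ are odd. So there are an injection $\bigwedge V\to E_-$ and a surjection $\bigwedge V'\to E_-$. Thus $\dim\bigwedge V\le\dim E_-\le\dim\bigwedge V'$ in each weight. Applying this to the dual of $E_-$ exchanges $V$ and $V'$. Hence all these dimensions are equal.
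\end{proof}

For a cyclic $\Z_{(p)}$-module $C$ of pure parity, define $D^0(C)=\Z_{(p)}$, in even degree. For $l\ge1$ define
\[
D^l(C)=\begin{cases}
C&\text{if $C$ is free and even, or if $l=1$},\\
\Z/p^{h+v_p(l)},\text{ with the parity of }C,&\text{if }C\cong\Z/p^h,\ h\ge1,\\
0&\text{otherwise}.
\end{cases}
\]
Put $D(C,t)=\bigoplus_lt^lD^l(C)$. Let $nC\subset C$ denote the submodule of multiples of $n$.

\begin{theorem}\label{moore}
Let $A$ be in the bootstrap class, with $K_*(A)=C\cong\Z/p^k$ of either parity. Then each $F_n(A)$ lies in $\cT$, and as graded groups
\[
\kappa_*(F(A))\cong{\bigotimes_{n\odd}}^{\!L}\,D(nC,t^n).
\]
\end{theorem}

\begin{proof}
Let $Y=F(I_m)^\vee$, with duals taken weight by weight. If $C$ is even, then $A$ is dual to $I_m$, so $F(A)\cong Y$ by Proposition \ref{functor}(3). If $C$ is odd, then $F(A)\cong Y^\vee$. Duality preserves tensor products and changes the parity of each $\C/p^j$. So it suffices to prove the formula for $\kappa_*(Y)$ with $C$ even.

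Each $E^j=E^j(Y)$ is a differential Hopf algebra. Write $E^j=B_j\otimes\bigwedge V_j$ as in Lemma \ref{split}. In positive weight $Y$ is torsion, by Proposition \ref{functor}(2), so $E^j$ has Euler characteristic zero there. Hence
\begin{equation}\label{euler}
\dim_tB_j=\prod_{n\geq1}(1-t^n)^{-\dim V_{j,n}},
\end{equation}
where $V_{j,n}$ is the part of $V_j$ of weight $n$.

The quotient $I_m\to\C$ gives a ring map $\iota:H\to\kappa_0(Y)$. It kills $J$, since $I_m\to\C\to M_m$ is null-homotopic. On each page it induces a Hopf map, whose image lies in $B_j$.

\smallskip
\emph{Step 1: odd classes.} Let $n=rp^i\in\mathcal N$. By Lemma \ref{witt}(1), the chain $\theta_{r,i}\otimes1$ of the bar complex is a cycle modulo $p^{h(n)}$. It therefore defines a class of the $1$-skeleton with $\Z/p^{h(n)}$ coefficients. Let $v_n$ be its image in $\kappa_1(Y;\Z/p^{h(n)})$. Restriction to the ideal $F(\Sigma M_m)$ is a Hopf map, and it sends $v_n$ to $\sigma(\theta_{r,i})=\frac r2x_n$. By Lemma \ref{exterior}, $v_n$ is an odd indecomposable class of $E^j$ for $j\le h(n)$. Moreover $\beta^jv_n=0$ for $j<h(n)$.

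\smallskip
\emph{Step 2: the first page.} By (\ref{euler}),
\[
\dim_tE^1=\prod_n\Big(\frac{1+t^n}{1-t^n}\Big)^{\dim V_{1,n}}.
\]
Step 1 gives $\dim V_{1,n}\ge1$ for $n\in\mathcal N$. The bar spectral sequence and Lemma \ref{witt}(3) bound $\dim_tE^1$ above by $\prod_{n\in\mathcal N}(1+t^n)/(1-t^n)$. So equality holds, and the mod $p$ bar spectral sequence degenerates. Its edge map $\iota:H/(p,J)\to B_1$ is therefore injective. Both sides have dimension series $\prod_{n\in\mathcal N}(1-t^n)^{-1}$, so it is an isomorphism.

\smallskip
\emph{Step 3: the higher pages.} Put $c(i,j)=\min(k,\max(0,k+i+1-j))$. We claim that $\iota$ induces
\begin{equation}\label{claim}
B_j\cong\Fp[\theta_{r,i}]\big/\big(\theta_{r,i}^{\,p^{c(i,j)}}\big),
\end{equation}
where all pairs $(r,i)$ occur. For $j=1$ this is Step 2. Assume it for some $j$.

Call $i\ge0$ \emph{active} if $j-k\le i<j$. Then $c(i,j+1)=c(i,j)-1$ for active $i$, and $c(i,j+1)=c(i,j)$ otherwise. For active $i$ put
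\[
u_{r,i}=\theta_{r,i}^{\,p^{k+i-j}}\in B_j.
\]
This is a nonzero element of weight $rp^{k+2i-j}$, and $u_{r,i}^p=0$.

By (\ref{claim}),
\[
\dim_tB_j=\prod_{r,i}\frac{1-t^{rp^{i+c(i,j)}}}{1-t^{rp^i}}.
\]
The sequence $i+c(i,j)$ is strictly increasing in $i$. The nonnegative integers that it omits are those below $k-j$ and the numbers $k+2i-j$ with $i$ active. By (\ref{euler}), $V_j$ has a basis consisting of one element of weight $rp^s$ for each $s<k-j$, and one element $\xi_{r,i}$ with the weight of each $u_{r,i}$.

By Step 1, we may replace the exterior generators of the first kind by the cycles $v_n$. The differential $\beta^j$ vanishes on $B_j$, whose elements are reductions of integral classes. Each $\beta^j\xi_{r,i}$ is an even primitive, so it lies in $B_j$. Thus $E^j$ is a Koszul complex over $B_j$, and the boundaries lying in $B_j$ form the ideal generated by the $\beta^j\xi_{r,i}$.

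Apply Lemma \ref{witt}(2) with $c=k+i-j$. It shows that $u_{r,i}$ is the reduction of an integral class killed by $p^j$. So $u_{r,i}$ belongs to this ideal. The $u_{r,i}$ have distinct weights, and none lies in the ideal generated by the others. By induction on weight, $\beta^j\xi_{r,i}$ is therefore a nonzero multiple of $u_{r,i}$ modulo the $u$'s of lower weight. After a triangular change of the $\xi$'s we have $\beta^j\xi_{r,i}=u_{r,i}$.

Now $E^j$ is a tensor product of elementary complexes, and its homology is
\begin{equation}\label{next}
E^{j+1}=B_j/(u_{r,i})\otimes\bigwedge\big[\,v_n\ (h(n)>j),\ \ u_{r,i}^{p-1}\xi_{r,i}\,\big].
\end{equation}
The algebra $B_{j+1}$ maps isomorphically onto the quotient of $E^{j+1}$ by the ideal of odd elements. So $B_{j+1}=B_j/(u_{r,i})$, which proves (\ref{claim}) for $j+1$.

\smallskip
\emph{Step 4: the groups.} The weights of $V_j$ found in Step 3 are exactly the numbers
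\[
n_j=n\,p^{\max(0,\,j-h(n))},\qquad n\in\mathcal N,
\]
each occurring once. Let $y$ record the exterior degree. The Koszul complex $E^j$ has series
\[
P_j=\prod_{n\in\mathcal N}\frac{1+yt^{n_j}}{1-t^{n_j}},
\]
and by (\ref{next}) its homology has series $P_{j+1}$. Since $\beta^j$ lowers the exterior degree by one, its image has series $(P_j-P_{j+1})/(1+y)$.

Now consider the right-hand side of the theorem. For odd $n$ we have $nC\cong\Z/p^{h(n)}$ if $n\in\mathcal N$, and $nC=0$ otherwise. Resolve each finite cyclic summand of $D(nC,t^n)$ by a free complex in degrees $0$ and $1$. The summand $D^l(nC)$ contributes to the $j$-th Bockstein page exactly when $h(n)+v_p(l)\ge j$, that is, when $n_j$ divides $nl$. So this page has series $(1+yt^{n_j})/(1-t^{n_j})$, where $y$ now records homological degree. The tensor product over $n$ again has series $P_j$.

Hence, for every $j$, the ranks of $\beta^j$ on the two sides agree in each weight and parity. The finite groups that they determine are isomorphic.
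\end{proof}

\section{Algebraic structures on $\cF$}\label{s5}

In this section $K$ is finitely generated, and $a,b$ are the ranks of $K^0,K^1$. This holds, for example, when $X$ is a compact $\G$-manifold with finite stabilizers. Decompose $K$ into homogeneous cyclic groups, each infinite or of prime power order. By \cite{RS} there is a corresponding decomposition
\begin{equation}\label{sum}
A=C_0(X)\rtimes\G\simeq\bigoplus_\alpha A_\alpha=\C^a\oplus(\Sigma\C)^b\oplus A_{\mathrm{tors}}.
\end{equation}
Then $F(A)\simeq\bigotimes_\alpha F(A_\alpha)$. Localize at a set of primes not dividing the order of a finite group $K_*(A_\alpha)$. By Proposition \ref{functor}(2), the factor $F(A_\alpha)$ can then be omitted.

\subsection{Description of the groups}

\begin{theorem}\label{main}
The groups $\cF_n$ are finitely generated, with rank series
\[
\prod_{r\odd}\frac{(1+\epsilon t^r)^b}{(1-t^r)^a}.
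\]
\begin{enumerate}
\item[(1)] Let $p$ be an odd prime, and write $K\otimes\Z_{(p)}=\bigoplus_\alpha C_\alpha$ with each $C_\alpha$ cyclic and homogeneous. As groups graded by weight and parity,
\[
\cF\otimes\Z_{(p)}\cong{\bigotimes_{\alpha}}^{L}\ {\bigotimes_{r\odd}}^{\!L}\,D(rC_\alpha,t^r).
\]
\item[(2)] If $K$ has no $2$-torsion, then the $2$-primary torsion subgroup of $\cF$ is elementary abelian, with Poincar\'e series \emph{(\ref{two})}.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{decomp} and the filtration by faces show that $F_n(\C)$, $F_n(\Sigma\C)$ and $F_n(I_m)$ are built from $\C$ and $C(C_2)$ by finitely many cones and suspensions. The same holds for their duals and tensor products. This gives finite generation.

For (1), compute $\bigotimes_\alpha F(A_\alpha)$ in $\cT$. The factors with finite $K$-theory are given by Theorem \ref{moore}. The factors $F(\C)$ and $F(\Sigma\C)$ give $\Omega_R$ and the dual of the exterior algebra of Lemma \ref{exterior}. This proves (1), and the rank series follows.

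For (2) we may replace $F(A)$ by $F(\C)^{\otimes a}\otimes F(\Sigma\C)^{\otimes b}$. By Theorem \ref{decomp} and (\ref{rules}), this is a sum of suspensions of $\C$, $\Sg$ and $C(C_2)$. By (\ref{values}), the first two kinds contribute no torsion, and each $\Sigma^iC(C_2)$ contributes one $\Z/2$ of parity $i$.

To count the summands of the third kind, forget the action of $C_2$ and take ordinary $K$-theory. Then $\Sg$ has rank one and is odd, while $C(C_2)$ has rank two and is even. So the total rank series is
\[
\prod_{r\ge1}(1+\epsilon t^r)^a\prod_{r\ge1}(1-t^r)^{-b}.
\]
The summands of the first two kinds arise exactly when a self-conjugate partition is chosen in every factor $F(\Sigma\C)$. They account for
\[
\prod_{r\ge1}(1+\epsilon t^r)^a\prod_{r\odd}(1+t^r)^b.
\]
Half the difference is (\ref{two}).
\end{proof}

For example, take $\G$ trivial and $X=\R$. Then $\cF_n$ has one summand $\Z$ for each self-conjugate partition of $n$, and one summand $\Z/2$ for each pair of distinct conjugate partitions. If $K=\Z/9$ in even degree, then $\cF_3\cong\Z/27\oplus\Z/3$, whereas the integral form of (\ref{wang}) would give $\Z/9\oplus\Z/9$.

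The next statement makes no assumption on the torsion of $K$, even at $2$.

\begin{corollary}\label{range}
Let $p$ be any prime. There is an isomorphism of graded groups
\[
\cF\otimes\Z_{(p)}\cong\mathcal S\Big(\bigoplus_{r\odd}t^rK\Big)\otimes\Z_{(p)}
\]
if and only if $K$ has no $p$-torsion and, in case $p=2$, also $b=0$. Otherwise the two sides already differ in weight $p$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. Suppose that $p$ is odd and that the $p$-torsion of $K$ has exponent $p^k>1$. The torsion on the right is killed by $p^k$. On the left, $\cF_p$ contains $D^p(\Z/p^k)=\Z/p^{k+1}$.

Let $p=2$, and omit the summands of odd order from (\ref{sum}). By Lemma \ref{square},
\[
\cF_2\otimes\Z_{(2)}\cong\Big(\bigoplus_{\alpha<\alpha'}K_*(A_\alpha\otimes A_{\alpha'})\oplus\bigoplus_\alpha K_*(A_\alpha\otimes A_\alpha)_{S_2}\Big)\otimes\Z_{(2)}.
\]
We compare minimal numbers of generators. In weight two, $\mathcal S$ needs one generator for each pair $\alpha<\alpha'$ and one for each even summand. A nonzero cyclic $\Z_{(2)}$-module has nonzero coinvariants under every involution. So $\cF_2$ needs at least one generator for each pair and one for each infinite summand. It needs two for each finite summand, since $K_*(A_\alpha\otimes A_\alpha)$ is then nonzero in both parities. The counts can agree only if every summand is infinite and even.
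\end{proof}

\subsection{Hopf algebra and twisted Heisenberg algebra}

Let $R\subset\Q$ be a ring in which $2$ and the order of the torsion of $K$ are invertible. By Lemma \ref{exterior}, $\mathcal E_R=\kappa_*(F(\Sigma\C))\otimes R$ is the exterior algebra on primitives $y_1,y_3,\dots$ dual to the $x_n$. By (\ref{sum}) and Proposition \ref{functor}, induction and restriction make $\cF\otimes R$ a Hopf algebra, and
\begin{equation}\label{hopf}
\cF\otimes R\cong\Omega_R^{\otimes a}\otimes\mathcal E_R^{\otimes b}.
\end{equation}

For $V\in K^0=KK(\C,A)$, let $Q(V,t)$ be multiplication by $\sum_nF(V)(q_n)t^n$. For a vector bundle $V$ this is the series $\sum_n(V|V)^{\boxtimes n}t^n$ of \cite{W2}. For $V\in K^1=KK(\Sigma\C,A)$ and odd $n$, let $y_n(V)$ be multiplication by $F(V)(y_n)$.

Let $\mathrm{ev}_s:\Omega_R\to R[s]$ be specialization to one variable $s$. For $\eta\in KK(A,\C)$ and $\eta\in KK(A,\Sigma\C)$, respectively, put
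\[
Q^\perp(\eta,s)=(\mathrm{ev}_sF(\eta)\otimes1)\Delta,\qquad x_n(\eta)=(x_nF(\eta)\otimes1)\Delta.
\]
For $\eta$ and $V$ of the same parity, write $\langle\eta,V\rangle=\eta\circ V\in\Z$.

\begin{theorem}\label{heis}
On the Hopf algebra \emph{(\ref{hopf})} these operators satisfy
\begin{gather*}
Q^\perp(\eta,s)\,Q(V,t)=\Big(\frac{1+st}{1-st}\Big)^{\langle\eta,V\rangle}Q(V,t)\,Q^\perp(\eta,s),\\
x_l(\eta)\,y_n(V)+y_n(V)\,x_l(\eta)=\delta_{l,n}\langle\eta,V\rangle,
\end{gather*}
and all other pairs supercommute. For every field $\Bbbk$ that is an $R$-algebra, their coefficients act irreducibly on $\cF\otimes\Bbbk$.
\end{theorem}

\begin{proof}
The operator $Q^\perp(\eta,s)$ is a ring homomorphism, and $x_l(\eta)$ is an odd derivation. The composite $F(\eta)F(V)$ is $[\langle\eta,V\rangle]$ when the parities agree, and is trivial otherwise. Also $\mathrm{ev}_s\sum_nq_nt^n=(1+st)/(1-st)$. Together with commutativity and cocommutativity, these facts give the relations.

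Let $V$ and $\eta$ run over the inclusions and projections of the infinite summands in (\ref{sum}). By (\ref{hopf}), the operators $Q$ and $y_n$ generate all multiplications. Under the self-duality of $\Omega_R$, the coefficient of $s^n$ in $\mathrm{ev}_s$ is $q_n$. So the operators $Q^\perp$ and $x_n$ generate all maps $(\phi\otimes1)\Delta$ with $\phi$ in the graded dual of $\cF\otimes\Bbbk$.

Given $f\ne0$, choose $\phi$ of the top weight of $f$ with $\phi(f)=1$. Then $(\phi\otimes1)\Delta f=1$, and $1$ generates the whole module.
\end{proof}

For $\Bbbk=\C$, taking logarithms of $Q$ and $Q^\perp$ recovers the twisted Heisenberg superalgebra of \cite{W2}, up to normalization.

\begin{remark}
The prime $2$ must be inverted in (\ref{hopf}), even for a point. There the simple supermodule indexed by $(2,1)$ has class $\frac12q_2q_1-q_3$. Its coproduct has the component $\frac12q_2\otimes q_1$, which does not lie in $\cF_2\otimes\cF_1$.
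\end{remark}

\begin{remark}
The functor $F_n$ commutes with increasing unions of direct summands. So Theorem \ref{main}(1) and (\ref{hopf}) extend, with infinite tensor products, to the case where $K$ is a countable direct sum of cyclic groups. An example is $K=R(\G)$ for a compact Lie group $\G$.
\end{remark}

\section{Appendix: Twisting by a line bundle}

In \cite[Remark 5.1]{W2} it is conjectured that the $K$-group does not change when the trivial Clifford bundle is replaced by the Clifford bundle built from $n$ copies of a nontrivial line bundle $L$ with a quadratic form. We keep the convention of \cite{W2} that odd isomorphisms are allowed. The conjecture then fails for $n=1$.

\begin{proposition}
Let $X$ be compact, and let $L$ be a $\G$-line bundle with a nondegenerate invariant quadratic form. The Grothendieck group of equivariant $Cl(L)$-supermodules is $K^0_\G(X)/(1-L)K^0_\G(X)$.
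\end{proposition}

\begin{proof}
Clifford multiplication gives $E_1\cong L\otimes E_0$. So $E\mapsto E_0$ is an equivalence from supermodules and even maps to $\G$-vector bundles. Under it, parity reversal becomes tensoring with $L$.
\end{proof}

Take $\G$ trivial, $X=\R P^2$, and $L$ the complexified tautological bundle. The twisted group is $\Z$, while the untwisted group is $\Z\oplus\Z/2$. If $\G$ has order two, $X$ is a point and $L$ is the sign representation, then the two groups are $\Z$ and $\Z^2$. So the equivariant statement fails even after tensoring with $\C$.

\end{document}
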